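\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{H\"{o}lder continuity of the density of a multidimensional superprocess in random environment via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear stochastic partial differential equation satisfied by the density of a $d$-dimensional superprocess in a random environment with Mytnik-Sturm branching. Hu, Nualart and Xia used Malliavin calculus to show that its solution is jointly H\"{o}lder continuous, of any order below $1$ in space and below $\frac12$ in time. We give a short proof of their theorem, based on It\^{o}'s formula and the second derivative test at a maximum point. The proof requires one square integrable derivative of the environment kernel instead of three, and it improves the bound for small times.
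\end{abstract}

\section{Introduction}
Let a population of particles move in $\R^d$ according to the equations
\begin{align}\label{motion}
dx^{\alpha}_t=dB^{\alpha}_t+\int_{\R^d}h(y-x^{\alpha}_t)W(dt,dy).
\end{align}
Each particle $\alpha$ has its own Brownian motion $B^\alpha$, while the space-time white noise $W$, which acts through a matrix-valued kernel $h$, is common to all of them. If the particles also branch, a suitable scaling limit is a measure-valued process. This paper deals with the regularity of its density $u_t(x)$.

We first review earlier work. In dimension one, with Dawson-Watanabe branching, the model goes back to Wang \cite{wang}. Dawson et al. \cite{dvw} found a stochastic partial differential equation (SPDE) for the density. Its joint H\"{o}lder continuity is due to Li et al. \cite{lwxz}, and the sharp exponents to Hu et al. \cite{hln}.

In higher dimensions, Hu, Nualart and Xia \cite{hnx} worked with the branching mechanism of Mytnik \cite{mytnik} and Sturm \cite{sturm}, which leads to the linear SPDE (\ref{spde}) below. Their central result (Theorem 3.4 of \cite{hnx}) is a moment estimate that gives H\"{o}lder continuity of any order below $1$ in space and below $\frac12$ in time. To prove it, they estimate three Malliavin derivatives of the motion (\ref{motion}) and two of the inverse Malliavin matrix. A Riesz transform formula then controls the transition density given $W$, together with its increments, and a convolution representation transfers these bounds to $u$.

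General regularity theories also exist for SPDEs with gradient noise. Krylov's $L_p$-theory \cite{krylov} produces exponents of the same size, by means of stochastic maximal regularity and embedding theorems. Du and Liu \cite{duliu} proved Schauder estimates in $L^p(\Omega)$-valued H\"{o}lder spaces, for equations with more regular coefficients and data. Agresti et al. \cite{asv} combined stochastic flows with the De Giorgi-Nash-Moser theorem, obtaining an unspecified exponent.

Our purpose is to prove the theorem of Hu, Nualart and Xia without any of these tools. We mollify $u$ to get a smooth field $v$, and look at a point where
\[
\|v_t(x)-v_t(y)\|_{L^p(\Omega)}\Big(\frac{|x-y|}{\sqrt t}\Big)^{-\beta}
\]
is largest. The environment moves nearby points almost in parallel, so at this point its contribution to It\^{o}'s formula is of lower order. The individual Brownian motions contribute a negative term with the factor $\beta(1-\beta)|x-y|^{-2}$, and this bounds the maximum. Regularity in time is then read off from the equation.

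For deterministic equations, doubling the variables against a concave barrier is the method of Ishii and Lions \cite{il}. The closest version to ours is that of Porretta and Priola \cite{pp}. Its probabilistic counterpart is the coupling method of Lindvall and Rogers \cite{lr}, and our splitting of the diffusion matrix is in the spirit of Priola and Wang \cite{pw}. Mollification of measure-valued solutions was used by Kurtz and Xiong \cite{kx}, and the commutator it produces is that of DiPerna and Lions \cite{dl}. What we add is the observation that the doubling argument works for the $L^p(\Omega)$-norm in the presence of gradient noise.

Section \ref{s.2} fixes the notation and Section \ref{s.3} states the theorem. In Section \ref{s.4} we mollify the equation and bound the moments of $u$. Section \ref{s.5} contains the maximum principle and completes the proof. For nonnegative solutions, such as the density of the superprocess, these sections use only standard stochastic calculus. Signed solutions require in addition a second moment bound, which is derived in the appendix from classical parabolic theory. No result of \cite{hnx} is used in the proofs.

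\section{The random environment}\label{s.2}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\langle f,g\rangle$ for the integral of $fg$ in space. The Sobolev space $H^k_q$, with norm $\|\cdot\|_{k,q}$, consists of the functions whose derivatives of order at most $k$ lie in $L^q(\R^d)$. For matrices, $P:Q=\mathrm{tr}(P^*Q)$. Inequalities between symmetric matrices refer to quadratic forms, and $|\cdot|$ is the Euclidean or Hilbert-Schmidt norm.

Fix $T>0$ and a filtered probability space satisfying the usual conditions. It carries two independent adapted Gaussian noises whose increments are independent of the past. The first, $W$, is an $\R^d$-valued space-time white noise. The second, $V$, is scalar, white in time, and has spatial covariance $\kappa(x,y)$. The $d\times d$ kernel $h$, the covariance $\kappa$ and the initial density $\mu$ are subject to the following hypothesis.

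\medskip
\noindent\textbf{[H]} \ $h\in H^1_2(\R^d;\R^d\otimes\R^d)$, \ $\kappa$ is bounded, \ and $\mu\in L^1(\R^d)\cap L^\infty(\R^d)$.
\medskip

Let $\mathfrak H=L^2(\R^d;\R^d)$. For an $\mathfrak H$-valued process $g$, we abbreviate $\int_{\R^d}g_t(y)^*W(dt,dy)$ to $g_t\cdot dW_t$. Define $\sigma(x):\R^d\to\mathfrak H$ by $\sigma(x)\xi=h(\cdot-x)^*\xi$, and put $\rho(x)=\int_{\R^d}h(y-x)h(y)^*dy$. Then
\begin{align}\label{sigma}
\sigma(x)^*\sigma(y)=\rho(x-y),\qquad|\sigma(x)|\le\|h\|_{1,2},\qquad|\sigma(x)-\sigma(y)|\le\|h\|_{1,2}|x-y|.
\end{align}
The generator of (\ref{motion}) is the constant coefficient operator
\[
A\phi=\tfrac12(I+\rho(0)):\nabla^2\phi.
\]
For a pair of points $z=(x,y)\in\R^{2d}$, we denote the gradient in $z$ by $D$, and define $\Sigma=\Sigma(z):\R^{2d}\to\mathfrak H$ by
\[
\Sigma(\xi,\zeta)=\sigma(x)\xi+\sigma(y)\zeta.
\]
Both diagonal $d\times d$ blocks of $\Sigma^*\Sigma$ equal $\rho(0)$.

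Finally, let $\theta=(2+2\|h\|_{1,2}^2)^{-1}$, so that $\theta\rho(0)\le\frac12I$. For continuous martingales $X$ and $Y$, the Kunita-Watanabe inequality gives
\begin{align}\label{kw}
d\langle X+Y\rangle_t\le(1+\theta)\,d\langle X\rangle_t+(1+\theta^{-1})\,d\langle Y\rangle_t.
\end{align}

\section{Main result}\label{s.3}
The equation for the density is
\begin{align}\label{spde}
du_t(x)=Au_t(x)dt-\sum_{i,j=1}^d\int_{\R^d}\partial_{x_i}\big[h^{ij}(y-x)u_t(x)\big]W^j(dt,dy)+u_t(x)\frac{V(dt,dx)}{dx},
\end{align}
with $u_0=\mu$. It is understood through test functions.

\begin{definition}\label{def}
A jointly measurable adapted random field $u$ is a solution to (\ref{spde}) if
\begin{align}\label{mass}
\E\int_0^T\|u_t\|_{L^1(\R^d)}^2dt<\infty
\end{align}
and, for each $\phi\in C_b^2(\R^d)$, we have $\langle u_t,\phi\rangle=U_t(\phi)$ for almost every $(t,\omega)$, where
\begin{align}\label{weak}
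U_t(\phi):=\langle\mu,\phi\rangle+\int_0^t\langle u_s,A\phi\rangle ds+\int_0^t\langle u_s,\sigma\nabla\phi\rangle\cdot dW_s+\int_0^t\!\int_{\R^d}\phi(x)u_s(x)V(ds,dx).
\end{align}
\end{definition}

The last integral has quadratic variation
\begin{align}\label{qv}
\int_0^t\big\langle u_s\otimes u_s,\kappa\,(\phi\otimes\phi)\big\rangle ds,\quad\text{with integrand at most }\|\kappa\|_\infty\langle|u_s|,|\phi|\rangle^2.
\end{align}

\textbf{Remark:} This is Definition 3.1 of \cite{hnx}, except that we have written out the condition (\ref{mass}), which makes all the terms square integrable. The condition is automatic when $u\ge0$. Indeed, $U(1)$ is then a continuous local martingale with $d\langle U(1)\rangle_t\le\|\kappa\|_\infty U_t(1)^2dt$, so stopping and Gr\"{o}nwall's lemma give $\E U_t(1)^2\le\langle\mu,1\rangle^2e^{\|\kappa\|_\infty t}$. In particular, (\ref{mass}) holds for the solution of \cite{hnx}, which is the density of a finite measure.

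\begin{theorem}\label{main}
Assume \textbf{[H]}. Every solution to (\ref{spde}) agrees for almost every $(t,x,\omega)$ with a random field, again denoted by $u$, with the following property. For all $p\ge2$, $\beta_1,\beta_2\in(0,1)$, $x,y\in\R^d$ and $0<s\le t\le T$,
\begin{align}\label{holder}
\|u_t(x)-u_s(y)\|_p\le C\|\mu\|_\infty\bigg[\Big(\frac{|x-y|}{\sqrt s}\Big)^{\beta_1}+\Big(\frac{t-s}{s}\Big)^{\frac{\beta_2}2}\bigg],
\end{align}
where $C$ depends only on $T$, $d$, $\|h\|_{1,2}$, $\|\kappa\|_\infty$, $p$, $\beta_1$ and $\beta_2$. Almost surely, $u$ is locally jointly H\"{o}lder continuous on $(0,T]\times\R^d$, of any order below $1$ in space and below $\frac12$ in time.
\end{theorem}

The hypotheses of \cite{hnx}, where $h\in H_2^3$, imply \textbf{[H]}. Since $s^{-\beta/2}\le(1\vee T)^{1/2}s^{-1/2}$ for $\beta\in(0,1)$, Theorem \ref{main} contains Theorem 3.4 and Proposition 7.1 of \cite{hnx}. Uniqueness will follow along the way. The existence of a solution and the convergence of the particle system are separate results of \cite{hnx}, which we do not discuss.

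From now on, $C$ denotes a constant depending only on $T$, $d$, $\|h\|_{1,2}$, $\|\kappa\|_\infty$, $p$ and the H\"{o}lder exponent under consideration. A constant that may also depend on the mollification parameter $\epsilon$ and on the solution is written $C_\epsilon$.

\section{Moment estimates for the mollified solution}\label{s.4}
Let $\eta$ be the probability density on $\R^d$ proportional to $(1+|x|^2)^{-d-1}$. For $\epsilon>0$, set $\eta_\epsilon(x)=\epsilon^{-d}\eta(x/\epsilon)$ and $\eta^x_\epsilon=\eta_\epsilon(x-\cdot)$. For $k=1,2$ and $\beta\in(0,1)$, this kernel satisfies
\begin{align}\label{eta}
|x||\nabla\eta_\epsilon(x)|\le C\eta_\epsilon(x),\qquad|\nabla^k\eta_\epsilon|\le C\epsilon^{-k}\eta_\epsilon,\qquad\int_{\R^d}|x|^\beta\eta_\epsilon(x)dx\le C\epsilon^\beta.
\end{align}
Given a solution $u$, we define
\[
v_t(x)=v^\epsilon_t(x)=U_t(\eta^x_\epsilon),\qquad\bar v_t(x)=\langle|u_t|,\eta_\epsilon^x\rangle.
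\]
For each $x$, we have $v_t(x)=u_t*\eta_\epsilon(x)$, and hence $|v_t(x)|\le\bar v_t(x)$, for almost every $(t,\omega)$. By Lebesgue's differentiation theorem, along any sequence $\epsilon\to0$,
\begin{align}\label{conv}
v^\epsilon_t(x)\to u_t(x)\quad\text{a.s., for almost every }(t,x).
\end{align}

\begin{lemma}\label{moll}
Fix $\epsilon>0$.
\begin{enumerate}[(i)]
\item As an $L^2(\Omega)$-valued function, $v$ is twice differentiable in $x$, and $v$, $\nabla v$, $\nabla^2v$ are bounded and continuous on $[0,T]\times\R^d$. Moreover, $\sup_t\|v_t(x)\|_2\to0$ as $|x|\to\infty$.
\item For each $x$ there is a continuous martingale $R(x)$ such that
\begin{align}\label{veq}
dv_t(x)=Av_t(x)dt-\sigma(x)\nabla v_t(x)\cdot dW_t+dR_t(x),\qquad d\langle R(x)\rangle_t\le C\bar v_t(x)^2dt.
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(i)} Apply the Burkholder-Davis-Gundy and Minkowski inequalities to (\ref{weak}). For $p\ge2$ and $s\le t$, this gives
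\begin{align}\label{bdg}
\|U_t(\phi)-U_s(\phi)\|_p^2\le C\int_s^t\big\|\big\langle|u_\tau|,|\phi|+|\nabla\phi|+|\nabla^2\phi|\big\rangle\big\|_p^2d\tau.
\end{align}
By (\ref{mass}), $U$ is therefore a bounded linear map from $C_b^2$ to $C([0,T];L^2(\Omega))$. The map $x\mapsto\eta^x_\epsilon\in C_b^2$ is smooth with bounded derivatives. This proves the first assertion, and shows that the derivatives of $v$ are obtained by differentiating $\eta_\epsilon^x$ inside $U_t$. By (\ref{eta}) and (\ref{bdg}),
\[
\sup_t\|v_t(x)\|_2^2\le2|\mu*\eta_\epsilon(x)|^2+C_\epsilon\,\E\int_0^T\bar v_t(x)^2dt.
\]
The right-hand side tends to $0$ as $|x|\to\infty$, by (\ref{mass}) and dominated convergence.

\textbf{(ii)} Take $\phi=\eta_\epsilon^x$ in (\ref{weak}). The drift is $Av_t(x)$, because $A$ has constant coefficients. The integrand of $W$ is
\[
\langle u_t,\sigma\nabla\eta^x_\epsilon\rangle=-\sigma(x)\nabla v_t(x)+\int_{\R^d}\big(\sigma(x)-\sigma(y)\big)\nabla\eta_\epsilon(x-y)u_t(y)dy.
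\]
By (\ref{sigma}) and (\ref{eta}), the last term has $\mathfrak H$-norm at most $C\bar v_t(x)$. Let $R(x)$ be the sum of its integral against $W$ and the $V$-integral in (\ref{weak}), and use (\ref{qv}).
\end{proof}

\begin{proposition}\label{mom}
For every $p\ge2$, we have $\|u_t(x)\|_p\le C\|\mu\|_\infty$ for almost every $(t,x)$. In particular, by linearity, (\ref{spde}) has at most one solution.
\end{proposition}

\begin{proof}
Fix $n\ge1$, and define an even convex function $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(a)=(|a|\wedge n)^{p-2}$. As $n\to\infty$, $p(p-1)\Phi(a)$ increases to $|a|^p$. Thus it is enough to show that
\begin{align}\label{goal}
\E\Phi(u_t(x))\le C\|\mu\|_\infty^p\quad\text{for almost every }(t,x),
\end{align}
with $C$ independent of $n$. Since $\Phi''(\tau a)\ge\tau^{p-2}\Phi''(a)$ for $\tau\in[0,1]$, Taylor's formula gives $a^2\Phi''(a)\le p(p-1)\Phi(a)$.

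Let $m_t(x)=\E\Phi(v_t(x))$. As $\Phi''$ is bounded and continuous, Lemma \ref{moll} (i) shows that $m$, $\nabla m$ and $\nabla^2m$ are bounded and continuous, and
\[
Am=\E\big[\Phi'(v)Av\big]+\tfrac12\E\big[\Phi''(v)\big(|\nabla v|^2+|\sigma\nabla v|^2\big)\big].
\]
By (\ref{kw}), (\ref{veq}) and the choice of $\theta$, we have $d\langle v(x)\rangle_t\le(|\nabla v|^2+|\sigma\nabla v|^2+C\bar v^2)dt$. It\^{o}'s formula and the bound $|v|\le\bar v$ now give, for almost every $t$,
\[
\partial_tm-Am\le C\E\big[\Phi''(v)\bar v^2\big]\le C\E\Phi(\bar v).
\]
By Duhamel's formula for the Gaussian semigroup $e^{tA}$,
\begin{align}\label{duh}
\E\Phi(v_t(x))\le\|\mu\|_\infty^p+C\int_0^t\esssup_y\E\Phi(\bar v_s(y))ds.
\end{align}

If $u\ge0$, then $\bar v=v$, and Gr\"{o}nwall's lemma yields $m\le C\|\mu\|_\infty^p$. Then (\ref{goal}) follows from (\ref{conv}) and Fatou's lemma.

For signed $u$, the function $S(t)=\esssup_x\E\Phi(u_t(x))$ is essentially bounded by Lemma \ref{second}, because $\Phi$ grows quadratically. Using Fatou's lemma on the left of (\ref{duh}) and Jensen's inequality on the right, we get $S(t)\le\|\mu\|_\infty^p+C\int_0^tS(s)ds$ for almost every $t$. Gr\"{o}nwall's lemma gives (\ref{goal}) again.
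\end{proof}

We record some consequences, valid for every $p\ge2$. By (\ref{bdg}) and Proposition \ref{mom}, for $\phi\in C_b^2\cap H^2_1$ the process $U(\phi)$ is continuous in $L^p(\Omega)$, and
\begin{align}\label{Up}
\sup_t\|U_t(\phi)\|_p\le C\|\mu\|_\infty\|\phi\|_{2,1}.
\end{align}
The map $x\mapsto\eta_\epsilon^x$ is also smooth with bounded derivatives in $H_1^2$. Hence \emph{Lemma \ref{moll} (i) holds with $L^p(\Omega)$ in place of $L^2(\Omega)$}, the decay at infinity following by interpolation between $L^2(\Omega)$ and $L^{2p}(\Omega)$. Finally, Minkowski's inequality gives
\begin{align}\label{vp}
\|\bar v_t(x)\|_p\le C\|\mu\|_\infty,\qquad\|v_t(x)\|_p\le C\|\mu\|_\infty
\end{align}
for all $x$ and almost every $t$. By continuity, the second bound holds for every $t$.

\section{Proof of Theorem \ref{main}}\label{s.5}
If $\mu=0$, then $u=0$ by Proposition \ref{mom}. So by linearity we may assume that $\|\mu\|_\infty=1$. We may also take $p$ to be an even integer. The two variables are treated one at a time.

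\begin{proposition}\label{incr}
For all $t\in(0,T]$ and $x\in\R^d$, the limit $\widetilde u_t(x)=\lim_{\epsilon\to0}v_t^\epsilon(x)$ exists in $L^p(\Omega)$. For $\beta\in(0,1)$, $x,y\in\R^d$ and $0<s<t\le T$, it satisfies
\begin{align}
\|\widetilde u_t(x)-\widetilde u_t(y)\|_p&\le Ct^{-\frac\beta2}|x-y|^\beta,\label{space}\\
\|\widetilde u_t(x)-\widetilde u_s(x)\|_p&\le Cs^{-\frac\beta2}(t-s)^{\frac\beta2}.\label{time}
\end{align}
\end{proposition}

By (\ref{conv}), $\widetilde u_t(x)=u_t(x)$ a.s. for almost every $(t,x)$. Since $p$ and $\beta$ are arbitrary, Theorem \ref{main} follows from Proposition \ref{incr} and Kolmogorov's criterion. The proposition rests on the next estimate, which is uniform in $\epsilon$.

\begin{lemma}\label{key}
For $\beta\in(0,1)$, $\epsilon>0$, $t\in(0,T]$ and $x,y\in\R^d$,
\[
\|v_t^\epsilon(x)-v^\epsilon_t(y)\|_p\le Ct^{-\frac\beta2}|x-y|^\beta.
\]
\end{lemma}

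\begin{proof}
For $z=(x,y)$, write $r=|x-y|$ and $w=w_t(z)=v_t(x)-v_t(y)$. We have to bound
\[
K=\sup_{0<t\le T,\ x\ne y}\ t^{\frac\beta2}r^{-\beta}\|w_t(z)\|_p,
\]
and we may suppose that $K>0$.

\textbf{(i)} \emph{The maximum point.} By Lemma \ref{moll} (i) in $L^p(\Omega)$, the expression under the supremum is continuous and at most $C_\epsilon t^{\beta/2}(r^{1-\beta}\wedge r^{-\beta})$. It therefore tends to $0$ uniformly as $t\to0$, as $r\to0$ and as $r\to\infty$. For $r$ in a compact subset of $(0,\infty)$, it also tends to $0$ uniformly as $|x|\to\infty$. Hence $K$ is finite, and is attained at a point $(t_0,z_0)$ with $t_0>0$ and $x_0\ne y_0$.

Let $\psi_t(z)=Kt^{-\beta/2}r^\beta$ and $N=\|w_{t_0}(z_0)\|_p=\psi_{t_0}(z_0)$. By (\ref{vp}), $0<N\le C$. The definition of $K$ and H\"{o}lder's inequality give
\[
\E\big[w_t(z)^p\big]\le\psi_t(z)^p,\qquad\E\big[w_{t_0}(z_0)^{p-1}w_{t_0}(z)\big]\le N^{p-1}\psi_{t_0}(z),
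\]
with equality in both at $(t_0,z_0)$. By the second derivative test, at that point
\begin{align}\label{hess}
D^2\E[w^p]\le D^2(\psi^p),\qquad\E\big[w^{p-1}D^2w\big]\le N^{p-1}D^2\psi.
\end{align}

\textbf{(ii)} \emph{It\^{o}'s formula.} Fix $z=z_0$. By (\ref{veq}),
\[
dw=\big(Av(x)-Av(y)\big)dt-\Sigma Dw\cdot dW+dR(x)-dR(y).
\]
We apply It\^{o}'s formula to $w^p$, bound the quadratic variation by (\ref{kw}), and estimate the terms containing $R$ by H\"{o}lder's inequality and (\ref{vp}). For $s<t_0$, this gives
\[
\psi_{t_0}^p-\psi_s^p\le\E[w_{t_0}^p]-\E[w_s^p]\le\int_s^{t_0}J_t\,dt,
\]
where
\[
J=p\,\E\big[w^{p-1}\big(Av(x)-Av(y)\big)\big]+\frac{1+\theta}2\,p(p-1)\E\big[w^{p-2}|\Sigma Dw|^2\big]+C\|w\|_p^{p-2}.
\]
Since $J$ is continuous in $t$, we can divide by $t_0-s$ and let $s\uparrow t_0$. From here on everything is evaluated at $(t_0,z_0)$, and we drop the subscript $0$. We have shown that
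\begin{align}\label{dt}
-\frac{p\beta}{2t}N^p=\partial_t(\psi^p)\le J.
\end{align}

\textbf{(iii)} \emph{Splitting the diffusion matrix.} Let $e=(x-y)/r$, $b=I-\theta\rho(0)\ge\frac12I$, and
\[
\Lambda=\begin{pmatrix}b&b-ee^*\\ b-ee^*&b\end{pmatrix}.
\]
This matrix is nonnegative definite, since its quadratic form at $(\xi,\zeta)$ is
\[
(\xi+\zeta)^*b\,(\xi+\zeta)-2(e^*\xi)(e^*\zeta)\ge\tfrac12(e^*\xi-e^*\zeta)^2.
\]
The diagonal blocks of $(1+\theta)\Sigma^*\Sigma+\Lambda$ both equal $I+\rho(0)$, and $w$ has no mixed derivatives in $x$ and $y$. Therefore
\[
Av(x)-Av(y)=\tfrac12\big[(1+\theta)\Sigma^*\Sigma+\Lambda\big]:D^2w.
\]
We insert this in $J$ and use the identity
\[
D^2\E[w^p]=p\,\E[w^{p-1}D^2w]+p(p-1)\E[w^{p-2}Dw\otimes Dw].
\]
Together with (\ref{hess}), it yields
\begin{align}
J&=\frac{1+\theta}2\,\Sigma^*\Sigma:D^2\E[w^p]+\frac p2\,\Lambda:\E\big[w^{p-1}D^2w\big]+CN^{p-2}\nonumber\\
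&\le\frac{1+\theta}2\,\Sigma^*\Sigma:D^2(\psi^p)+\frac p2N^{p-1}\Lambda:D^2\psi+CN^{p-2}.\label{J}
\end{align}

\textbf{(iv)} \emph{Conclusion.} If a function $f$ depends only on $x-y$, then
\[
\Sigma^*\Sigma:D^2f=\big(\sigma(x)-\sigma(y)\big)^*\big(\sigma(x)-\sigma(y)\big):\nabla_x^2f,\qquad\Lambda:D^2f=2e^*(\nabla_x^2f)e.
\]
Since $|\nabla_x^2(\psi^p)|\le CN^pr^{-2}$, the Lipschitz bound in (\ref{sigma}) gives $\Sigma^*\Sigma:D^2(\psi^p)\le CN^p$. On the other hand,
\[
\Lambda:D^2\psi=2\partial_r^2\psi=-2\beta(1-\beta)Nr^{-2}.
\]
We substitute these in (\ref{dt}) and (\ref{J}), and divide by $pN^{p-2}$. As $N\le C$ and $t\le T$, we obtain
\[
\beta(1-\beta)\frac{N^2}{r^2}\le\frac{N^2}{2t}+CN^2+C\le\frac Ct.
\]
Thus $N\le C\min(1,r/\sqrt t)\le C(r/\sqrt t)^\beta$, which means that $K\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{incr}]
Let $\phi\in C_b^2\cap H_1^2$ have integral zero. Because $U_t$ is linear and bounded, for any $x\in\R^d$ and $\delta>0$,
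\[
U_t(\phi*\eta_\delta)=\int_{\R^d}\phi(y)\big[v_t^\delta(y)-v_t^\delta(x)\big]dy.
\]
As $\delta\to0$, $\phi*\eta_\delta\to\phi$ in $H_1^2$. Hence (\ref{Up}) and Lemma \ref{key} imply
\[
\|U_t(\phi)\|_p\le Ct^{-\frac\beta2}\int_{\R^d}|\phi(y)||y-x|^\beta dy.
\]
The choice $\phi=\eta_\epsilon^x-\eta^x_{\epsilon'}$ gives $\|v_t^\epsilon(x)-v_t^{\epsilon'}(x)\|_p\le Ct^{-\beta/2}(\epsilon+\epsilon')^\beta$, so the limit $\widetilde u_t(x)$ exists. Choosing also for $\phi$ the first and second derivatives of $\eta_\epsilon^x$, we deduce from (\ref{eta}) that
\begin{align}\label{approx}
\|\widetilde u_t(x)-v_t^\epsilon(x)\|_p+\epsilon\|\nabla v_t^\epsilon(x)\|_p+\epsilon^2\|\nabla^2v_t^\epsilon(x)\|_p\le Ct^{-\frac\beta2}\epsilon^\beta.
\end{align}

Letting $\epsilon\to0$ in Lemma \ref{key} proves (\ref{space}). For (\ref{time}), take $\epsilon=\sqrt{t-s}$ and integrate (\ref{veq}) over $[s,t]$. By the Burkholder-Davis-Gundy and Minkowski inequalities, (\ref{vp}) and (\ref{approx}),
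\[
\|v_t^\epsilon(x)-v_s^\epsilon(x)\|_p\le Cs^{-\frac\beta2}\big[(t-s)\epsilon^{\beta-2}+(t-s)^{\frac12}\epsilon^{\beta-1}\big]+C(t-s)^{\frac12}\le Cs^{-\frac\beta2}\epsilon^\beta.
\]
By (\ref{approx}), replacing $v^\epsilon$ with $\widetilde u$ at the times $s$ and $t$ causes an error of the same order. This proves (\ref{time}).
\end{proof}

\appendix
\section{Second moments of signed solutions}
This appendix is needed only when $u$ is not known to be nonnegative. As in Section 4.2 of \cite{hnx}, the idea is to use the equation for the two-point function. We rely on the following classical facts about deterministic equations (see Chapter IV, Theorem 5.1 and Sections 11--14 of Ladyzhenskaya et al. \cite{lsu}, and also Chapter 1 of Friedman \cite{friedman}). Here $g_t$ is the heat kernel on $\R^n$, and $C_b^{1,2}$ is the space of functions $f$ on $[0,T]\times\R^n$ such that $f$, $\partial_tf$, $Df$ and $D^2f$ are bounded and continuous.

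\begin{theorem}\label{fund}
Let $\mathcal L=\frac12q:D^2$ on $\R^n$, where the symmetric matrix $q(z)\ge I$ is bounded and Lipschitz in $z$. Then $\partial_t-\mathcal L$ has a fundamental solution $\Gamma$, and there are constants $c_0,c>0$ such that $|\Gamma_t(z,z')|\le c_0\,g_{ct}(z-z')$ for $0<t\le T$. For every $F\in C_c^\infty((0,T)\times\R^n)$, the function
\[
f_s(z)=\int_s^T\int_{\R^n}\Gamma_{t-s}(z,z')F_t(z')dz'dt
\]
belongs to $C_b^{1,2}$ and solves $\partial_sf+\mathcal Lf=-F$ with $f_T=0$.
\end{theorem}

\begin{lemma}\label{second}
Under \textbf{[H]}, every solution to (\ref{spde}) satisfies $\esssup_{t,x}\E[u_t(x)^2]<\infty$.
\end{lemma}

\begin{proof}
By (\ref{mass}), $Z_t(x,y)=\E[u_t(x)u_t(y)]$ defines an element of $L^1([0,T]\times\R^{2d})$. Let $\mathcal L=\frac12(I+\Sigma^*\Sigma):D^2$. By (\ref{sigma}), Theorem \ref{fund} applies to this operator. It\^{o}'s product rule for $\chi(t)U_t(\phi_1)U_t(\phi_2)$ gives
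\begin{align}\label{two}
\langle\mu\otimes\mu,f_0\rangle+\int_0^T\big\langle Z_s,\partial_sf_s+\mathcal Lf_s+\kappa f_s\big\rangle ds=0
\end{align}
for $f_s=\chi(s)\,\phi_1\otimes\phi_2$, where $\phi_1,\phi_2\in C_b^2$, $\chi\in C^1$ and $\chi(T)=0$. Every $f\in C_b^{1,2}$ with $f_T=0$ is, together with its derivatives, a bounded pointwise limit of sums of such products. So (\ref{two}) holds for all these $f$.

Take $f$ as in Theorem \ref{fund}. Since $F$ is arbitrary, for almost every $(t,z')$,
\[
Z_t(z')=\big\langle\mu\otimes\mu,\Gamma_t(\cdot,z')\big\rangle+\int_0^t\big\langle\kappa Z_s,\Gamma_{t-s}(\cdot,z')\big\rangle ds.
\]
Hence $|Z_t|\le c_1+c_2\int_0^tg_{c(t-s)}*|Z_s|\,ds$, with $c_1=c_0\|\mu\|_\infty^2$ and $c_2=c_0\|\kappa\|_\infty$. The function $c_1e^{c_2t}$ satisfies the same relation with equality. Therefore the integrable function $Y_t=(|Z_t|-c_1e^{c_2t})^+$ obeys
\[
\|Y_t\|_{L^1}\le c_2\int_0^t\|Y_s\|_{L^1}ds,
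\]
and it vanishes by Gr\"{o}nwall's lemma. It follows that
\[
\E[v^\epsilon_t(x)^2]=\langle Z_t,\eta_\epsilon^x\otimes\eta_\epsilon^x\rangle\le c_1e^{c_2T}
\]
for almost every $(t,x)$. We conclude by (\ref{conv}) and Fatou's lemma.
\end{proof}

\end{document}
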